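# The equalizing vaccination conjecture: a counterexample and a sharp moment threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Mollison and Scalia-Tomba conjectured in 1997 that, in the stochastic SIR households model, the best use of a limited supply of vaccine is to leave the numbers of susceptibles in the households as equal as possible. We disprove the conjecture. We then show that if the infectious period has finite variance, the underlying convexity inequality holds for all sufficiently large household sizes, simultaneously for all contact rates. The second moment cannot be replaced by any lower moment. We also prove the conjecture for every infectious period when households have at most seven members.

## 1. The problem and the results

Ball, González, Martínez and Slavtchova-Bojkova [1] use branching approximations to find the least vaccination effort that keeps an outbreak within prescribed limits. Their coupling compares two policies when one vaccinates more than the other. It does not compare two ways of distributing the same number of doses. We study that question in the standard households model [2].

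Infectious periods are independent copies of a random variable $I\in[0,\infty)$ with $P(I>0)>0$. While infectious, a person contacts each given member of their household at rate $\lambda>0$. They also contact uniformly chosen members of the whole population at total rate $\lambda_G$.

Let $\mu_n$ be the mean outbreak size, including the index case, in an isolated household of $n$ unvaccinated people. Put
$$F(n)=n\mu_n,\qquad F(0)=0,\qquad D_n=F(n+1)-2F(n)+F(n-1).$$

Suppose that a perfect vaccine leaves $n_h$ susceptibles in household $h$, in a population of size $P$. A global contact then starts a household outbreak of mean size $\chi=P^{-1}\sum_hF(n_h)$. The approximating branching process has offspring mean $R_*=\lambda_GE[I]\chi$, and major outbreaks are possible exactly when $R_*>1$ [2]. When $R_*<1$, the mean total number of cases, one of the criteria in [1], is $\chi/(1-R_*)$. Both criteria therefore ask us to minimize $\sum_hF(n_h)$.

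The *equalizing strategy* gives each successive dose to a household with the most remaining susceptibles. If $F$ is convex, an exchange argument shows that it is optimal. Conversely, suppose $D_n<0$, and take households of size $n+1$ with a budget of one dose each. Then it is strictly better to give two doses to half of the households.

**Conjecture** (Ball, Mollison and Scalia-Tomba [2]). The equalizing strategy is optimal. Equivalently, $D_n\ge0$ for all $n\geq1$.

**Previous results.** Ball and Lyne [3, 4] developed the theory of optimal household vaccination, including imperfect vaccines, with convexity as a hypothesis for the explicit form of the optimum. Ball and Sirl [5] treat network versions. To my knowledge, convexity had been proved only in special cases (all-or-nothing spread within households, and households of at most four people), and otherwise checked numerically. Keeling and Ross [6] showed that equalizing can be beaten when the assumptions are changed, for example when the contact rate depends on household size. The results below concern the original model and objective.

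**Theorem 1 (the conjecture is false).**

(a) There are a two-valued infectious period, a contact rate, a population of equal-sized households and a budget for which some allocation gives a value of $R_*$ at least 7% below that of the equalizing strategy.

(b) There is a single law of $I$, with $E[I^\kappa]<\infty$ for every $0<\kappa<2$, such that for infinitely many $n$ there is a $\lambda$ with $D_n<0$.

By choosing $\lambda_G$ suitably in (a), equalizing permits a major outbreak while another allocation of the same doses prevents it.

**Theorem 2 (finite variance).** If $E[I^2]<\infty$, there is an $n_0$, depending only on the law of $I$, such that $D_n>0$ for all $n\ge n_0$ and all $\lambda>0$.

**Theorem 3 (arbitrary laws).** For every law of $I$ and every $\lambda$, we have $D_n>0$ if $n\le6$, and also if $nE[1-e^{-\lambda I}]\le1$.

**Corollary.** Equalizing is always optimal when households have at most seven members. If $E[I^2]<\infty$, there are $0<\lambda_0<\lambda_1<\infty$ such that, for $\lambda\notin[\lambda_0,\lambda_1]$, it is optimal for all household sizes and budgets.

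*Proof.* The first claim follows from Theorem 3. For the second, only $n<n_0$ needs attention. Theorem 3 covers $\lambda\le1/(n_0E[I])$. As $\lambda\to\infty$, we have $F(n)\to n+n(n-1)P(I>0)$, so $D_n\to2P(I>0)$. ∎

Theorem 2 covers the Reed–Frost model, the Markovian model, and gamma and lognormal infectious periods. Its proof does not give an explicit $n_0$, and I do not settle the remaining range $7\le n<n_0$ for these particular laws. By Theorem 1(a), finite variance alone cannot remove that range.

**Standard facts.** Let $\theta(c)$ be the survival probability of a Poisson($c$) branching process, so that $\theta(1+\varepsilon)\sim2\varepsilon$ as $\varepsilon\downarrow0$. Let $T$ be its total progeny from $h$ ancestors. For $c=1+\varepsilon$ with $\varepsilon>0$ bounded,
$$E[T;T<\infty]=O(h/\varepsilon),\qquad P(T>k)=1-(1-\theta(c))^h+O\big(h/(\varepsilon k)\big).\tag{1}$$
For $h=1$, the same holds for binomial offspring of mean $c$ as the number of trials tends to infinity, with $\theta(c)$ replaced by $(1+o(1))\theta(c)$. For $h=1$ and any $c$, the Borel distribution gives
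$$P(T\ge k)\le C\big(k^{-1/2}+(c-1)_+\big).\tag{2}$$

## 2. Exact formulas and the proof of Theorem 3

Give the vertices $1,\dots,n$ independent periods $I_i$. Given these, draw each arc $i\to j$ independently with probability $1-e^{-\lambda I_i}$. Call this digraph $\mathcal G_n$. Then $F(n)$ is the expected number of ordered pairs $(i,j)$ such that $i$ reaches $j$, allowing $i=j$. Thus
$$F(n)=n+n(n-1)p_n=nE[K_n].$$
Here $p_n$ is the probability that 2 reaches 1, and $K_n$ is the size of the *susceptibility set* [7] of vertex 1, that is, the set of vertices that reach 1. Put
$$q_k=E[e^{-k\lambda I}],\qquad r_k=1-q_k .$$
As functions of real $k\geq 0$, $q_k$ is log-convex and $r_k$ is concave.

Explore the susceptibility set by revealing the in-neighbours of one discovered vertex at each step. At step $k$, each undiscovered vertex is discovered independently with probability $1-q_k/q_{k-1}\le r_1$. Equivalently, give the other $n-1$ vertices independent *thresholds* with distribution function $r_k$, and let $A_k$ count the thresholds that are at most $k$. Then, in law,
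$$K_n=\min\{k\ge1:1+A_k-k=0\}.\tag{3}$$

The number $W_k=kP(K_n=k\mid A_k=k-1)$ is positive and depends only on the ratios $r_j/r_k$ for $j\le k$. In particular it does not depend on $n\ge k$. Hence
$$b_k(n):=nP(K_n=k)=W_k\binom nk r_k^{k-1}q_k^{n-k},\qquad \sum_kb_k(n)=n,\qquad\sum_kkb_k(n)=F(n).\tag{4}$$
Writing $\nabla g(n)=g(n)-g(n-1)$, we get
$$\nabla b_k(n)=s_k(n)b_k(n),\qquad s_k(n)=\frac{k-nr_k}{nq_k}.\tag{5}$$

### Adding one vertex

A new vertex reaches $j$ exactly when it has an arc into the old susceptibility set of $j$. Therefore
$$\mu_{n+1}=1+\sum_kb_k(n)r_k.\tag{6}$$

Given that the susceptibility set of 1 has size $k$, the periods of the other $n-k$ vertices are independent, with law tilted by $e^{-k\lambda I}/q_k$. Let $\mu^{(k)}$ denote $\mu$ for this tilted law. If the new vertex has an arc into the set, it brings with it its own susceptibility set among those other vertices. So $n(\mu_{n+1}-\mu_n)=\sum_kb_k(n)r_k\mu^{(k)}_{n-k+1}$, and
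$$F(n+1)-F(n)=\mu_{n+1}+\sum_kb_k(n)r_k\,\mu^{(k)}_{n-k+1}.\tag{7}$$

Let $B_k(n)=\binom nkq_k^{n-k}$. Apply (6) to each mean on the right of (7), and use
$$B_k(n)\binom{n-k}{j}\Big(\frac{q_{k+j}}{q_k}\Big)^{n-k-j}=\binom{k+j}{k}q_k^jB_{k+j}(n).$$
This gives $F(n+1)-F(n)=\sum_{k\ge0}\gamma_kB_k(n)$, with positive coefficients $\gamma_k$ independent of $n$. Consequently
$$D_n=\sum_{k=0}^n\gamma_ks_k(n)B_k(n).$$
If $nr_1\le1$, then every $s_k(n)\ge0$, because $r_k\le kr_1$. Also $s_n(n)=1$. This proves the second claim of Theorem 3.

### Adding two vertices

Let $n\ge3$. In $\mathcal G_{n-1}$, let $\mathcal C$ be the set reached from 2, let $B$ be the event $1\notin\mathcal C$, and write $K=K_{n-1}$. Put
$$\beta=1-\exp\Big(-\lambda\sum_{i\in\mathcal C}I_i\Big),\qquad\alpha=\beta r_K.$$
On $B$, each new vertex by itself connects 2 to 1 with conditional probability $\alpha$, independently for different new vertices. Hence
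$$p_n=p_{n-1}+E[\alpha;B],\qquad p_{n+1}\ge p_{n-1}+E[2\alpha-\alpha^2;B].$$
It follows that
$$D_n\ge2p_{n-1}-nE\big[\alpha((n+1)\alpha-4);B\big].\tag{8}$$

Let $K'$ be the size of the susceptibility set of 1 after deleting vertex 2. Then $p_{n-1}=E[r_{K'}]$ and $P(B\mid K')=1-r_{K'}$. On $B$ we have $\alpha\le r_{K'}$. The subtracted term in (8) is therefore at most
$$np_{n-1}\max_{0\le r\le1}(1-r)((n+1)r-4)=\frac{n(n-3)^2}{4(n+1)}p_{n-1}.$$
For $3\le n\le6$ the coefficient is at most $27/14<2$. Finally, $D_1=2p_2>0$ and $D_2=6p_3-4p_2>0$. This proves Theorem 3. ∎

## 3. Proof of Theorem 1

### Part (a)

Fix $a>0$ and let the integer $N$ tend to infinity. Take $\lambda=1/N$. Let $I=N^2$ with probability $a/N$ (a *superspreader*), and $I=1$ otherwise. Let $n\sim cN$ with $c>1$, and write $\theta=\theta(c)$.

First run the epidemic as if every period were 1. The infected set is distributed as the component of a vertex in the Erdős–Rényi graph $G(n,1-e^{-1/N})$. Its size divided by $n$ therefore converges in law to a variable equal to $\theta$ with probability $\theta$, and to 0 otherwise.

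Superspreader status is independent of this set. If the set contains no superspreader, it is the true outbreak. If it contains one, everybody is infected with probability $1-o(1)$. Thus
$$N^{-2}F(n)\to\Psi_a(c):=c^2\theta\big(1-(1-\theta)e^{-ac\theta}\big).$$
Since $\theta(1+\varepsilon)\sim2\varepsilon$, letting $a\to\infty$ gives
$$a\,\Psi_a\Big(1+\frac s{2a}\Big)\to g(s):=s(1-e^{-s}).$$
Now $g(3)>2.8506$, while $\frac{19}{20}g(1)+\frac1{20}g(41)<2.6506$. Choose $a$ large, then $N$ large, and put $j=\lfloor N/(2a)\rfloor$. We obtain
$$\tfrac{19}{20}F(N+j)+\tfrac1{20}F(N+41j)<0.93\,F(N+3j).$$

Take households of size $N+41j$ and a budget of $38j$ doses per household. Equalizing leaves $N+3j$ susceptibles in each. Giving $40j$ doses to nineteen households out of twenty uses the same budget and lowers $R_*$ by more than 7%. ∎

### Part (b)

**Lemma 4.** Let $I_0$ be bounded with positive mean, and let $0<\kappa<2$ and $\varepsilon>0$. There are $w,L>0$ with $w(1+L^\kappa)<\varepsilon$ such that the law $(1-w)\mathrm{Law}(I_0)+w\delta_L$ has $D_n<0$ for some $n>1/\varepsilon$ and some $\lambda$.

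*Proof.* Rescale so that $E[I_0]=1$, and put $\sigma=E[I_0^2]$. Fix a small $\gamma>0$, let $N\to\infty$, and set
$$\lambda=1/N,\quad a=N^{1/3-\gamma},\quad d=N^{-1/3+2\gamma},\quad w=a/N,\quad L=d/w=N^{1/3+3\gamma}.$$
If $\gamma$ is small enough, then $d\to0$ and $w(1+L^\kappa)\to0$.

Let $\tilde F(z)=E[F(\mathrm{Po}(z))]$. Since $\tilde F''(z)=E[D_{1+\mathrm{Po}(z)}]$, it suffices to show that $\tilde F$ is not convex. The resulting index is automatically large, because Theorem 3 gives $n>1/r_1\ge N/2$.

Fix $u>0$ and take $z=N(1+u/a)/(1-w)$. By (3), $\tilde F(z)=zE[K]$, where $K$ is the first zero of $Y_k=1+A_k-k$. Here $A$ has independent Poisson increments and $E[A_k]=zr_k$.

Put $\ell=\log N$ and, rounding to integers,
$$k_0=\ell^3/d^2,\qquad k_1=a\ell/d,\qquad k_2=a^2\ell^3,\qquad k_3=2uN/(\sigma a).$$
Each of these is negligible compared with the next. The drift of $Y$ at step $k$ is
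$$(1+o(1))de^{-kd/a}+u/a+O(k/N).$$
It is asymptotic to $d$ for $k\le k_0$, and to $u/a$ for $k_1<k\le k_2$. It is decreasing in $k$, hence always at most $2d$. Uniformly for $k\le2k_3$,
$$E[Y_k]=1+(1+o(1))a(1-e^{-kd/a})+\frac{uk}a\Big(1-\frac k{k_3}+o(1)\Big).\tag{9}$$

By Chernoff bounds, outside an event of probability $O(N^{-10})$ we have $|Y_k-E[Y_k]|\le\ell\sqrt k$ for all $k_0\le k\le2k_3$. Since $K\le1+\mathrm{Po}(z)$, the exceptional event contributes $o(1)$ to $E[K]$. Off that event, (9) shows for each fixed $\eta\in(0,1)$ that:

- $Y$ is positive on $[k_0,k_1]$, and $Y_{k_1}\sim a$;
- $Y$ is positive on $[k_2,(1-\eta)k_3]$;
- $Y$ is negative at time $\lceil(1+\eta)k_3\rceil$.

Now compare $Y$ from above and below with walks of constant drift, and apply (1). On $[0,k_0]$ this gives $P(K>k_0)\sim2d$, hence $P(K>k_1)\sim2d$. Starting at time $k_1$ from height $(1+o(1))a$, the probability of staying positive until $k_2$ tends to $1-e^{-2u}$. So
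$$P(K>k_2)\sim2d(1-e^{-2u}).$$
Comparison with drift $2d$ also gives $E[\min(K,k_2)]=O(dk_2+1/d)=o(dk_3)$. Therefore $E[K]\sim k_3P(K>k_2)$, and
$$\tilde F(z)\sim\frac{4dN^2}{\sigma a}\,u(1-e^{-2u}).$$
The parameter $z$ is affine in $u$, and $u(1-e^{-2u})$ is strictly concave for $u>1$. Thus $\tilde F$ is not convex for large $N$. ∎

Start from $I\equiv1$ and apply the lemma repeatedly, with $\kappa_j=2-1/j$ and $\varepsilon_j\le2^{-j}$. For fixed $n$ and $\lambda$, $D_n$ is continuous in the law of $I$ with respect to total variation. We can therefore let $\varepsilon_j$ decrease so fast that every strict inequality obtained persists for the limit law. For $0<\kappa<2$, that law satisfies $E[I^\kappa]\le1+\sum_jw_jL_j^\kappa<\infty$. This proves (b). ∎

## 4. Theorem 2: reduction and a tail estimate

Normalize $E[I]=1$. Write $\sigma=E[I^2]$ and $\lambda=1/N$, with $N$ real. Define
$$R(y)=1-E[e^{-yI}],\qquad G(y)=\frac{R(y)}y=\int_0^\infty e^{-yv}P(I>v)\,dv.$$
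Then $r_k=R(k/N)\le k/N$ and $q_k\ge e^{-k/N}$. The function $G$ is decreasing and log-convex, with $G(0)=1$ and $G'(0)=-\sigma/2$. Finite variance also gives
$$|G^{(j)}(y)|\le C_jy^{1-j}\qquad(j\ge1).\tag{10}$$

Suppose that $D_n\le0$ along a sequence of pairs $(n,N)$ with $n\to\infty$. By Theorem 3, $\delta:=n/N-1$ is positive. Along a subsequence, one of the following holds:

1. $\delta^3N$ converges to a finite limit (Section 5);
2. $\delta^3N\to\infty$ and $\delta\to\delta_0\in[0,\infty)$ (Section 6);
3. $\delta\to\infty$ (Section 7).

We show in each case that $\liminf D_n>0$, which is a contradiction.

The first two cases use the next lemma. Its proof treats a change of population size as a change of measure, an idea used for Erdős–Rényi graphs by Ráth [8]. Put $z_k(m)=(k-mr_k)/\sqrt k$.

**Lemma 5.** Fix $M>1$ and integers $j,J\ge0$. For large $N$, integers $m\in[N/2,MN]$ and $\ell\ge1$,
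$$\sum_{\ell\le k<2\ell}(1+|z_k(m)|)^J\,|\nabla^jb_k(m)|\le C\Big(\frac{\sqrt\ell}N\Big)^j\Big(\frac N{\sqrt\ell}+(m-N)_+\Big).$$

*Proof.* Only $k\le m$ contributes, so we may assume $\ell\le m$, and $q_k$ is bounded below. Since $r_1\le1-e^{-1/N}$, the exploration is dominated by a Poisson($m/N$) branching process. By (2),
$$\sum_{k\ge\ell}b_k(m')\le C\big(N/\sqrt\ell+(m-N)_+\big)\tag{11}$$
for $m'\in\{m-h,m,m+h\}$, where $h=\lceil N/(4\sqrt\ell)\rceil$.

Let $\ell\le k<2\ell$ and $z=z_k(m)$. For $|i|\le h$,
$$s_k(m+i)=\frac{\sqrt k\,z-ir_k}{(m+i)q_k},\qquad|i|r_k\le\sqrt k.$$
If $z\ge1$, then (5) gives, for a constant $c>0$,
$$\frac{b_k(m+h)}{b_k(m)}=\prod_{i=1}^h(1-s_k(m+i))^{-1}\ge e^{c(z-1)}.$$
If $z\le-1$, then, using $\sqrt k|z|\le m$,
$$\frac{b_k(m-h)}{b_k(m)}\ge\Big(1+\frac{\sqrt k(|z|-1)}m\Big)^h\ge e^{c(|z|-1)}.$$
Thus $e^{c|z|}b_k(m)\le C\big(b_k(m-h)+b_k(m)+b_k(m+h)\big)$. Together with (11), this proves the case $j=0$.

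At arguments within a bounded distance of $m$, we have $s_k=O((1+|z|)\sqrt k/N)$, and $\nabla^is_k=O(k/N^{i+1})$ for $i\ge1$. Induction using (5) and the discrete Leibniz rule gives
$$|\nabla^jb_k(m)|\le C(\sqrt k/N)^j(1+|z|)^jb_k(m).$$
This proves the general case. ∎

## 5. The critical window

Put $\omega=(N/\sigma)^{2/3}$. In this section $m=N(1+\tau_N/\sqrt\omega)$ is an integer, and $\tau_N\to\tau\in\mathbb R$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

### 5.1 A universal limit

**Lemma 6.** There is a function $W\geq1$ on $(0,\infty)$, independent of the law of $I$, such that $W_k\to W(x)$ whenever $k/\omega\to x>0$.

*Proof.* The identity $\sum_jb_j(n)=n$ holds for any threshold law. Apply it to the distribution function $\varrho_j=r_j/r_k$, $j\le k$, which has the same numbers $W_j$. Subtracting the identity for $n=k-1$ from the one for $n=k$ gives
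$$W_k=1+\sum_{j=1}^{k-1}Q(k,j)W_j,\qquad Q(k,j)=\binom kj\varrho_j^j(1-\varrho_j)^{k-j}\,\frac{\varrho_j-j/k}{\varrho_j(1-\varrho_j)}.$$
This is a discrete analogue of Durbin's first-passage equation [9].

Restrict to $k\le M\omega$, and write $x=k/\omega$ and $u=j/k$. Since $R''\to-\sigma$ uniformly on $[0,M\omega/N]$, the error formula for linear interpolation gives, uniformly,
$$\varrho_j-u=(1+o(1))\,u(1-u)\frac{x^{3/2}}{2\sqrt k}.$$
By Stirling's formula,
$$0\le Q(k,j)\le\frac{Cx^{3/2}}{\sqrt{j(k-j)}},\qquad kQ(k,j)\to\frac{x^{3/2}}2\,\frac{e^{-x^3u(1-u)/8}}{\sqrt{2\pi u(1-u)}}.$$
The limit holds when $x$ and $u$ converge to points of $(0,\infty)$ and $(0,1)$.

The bound implies $\sum_jQ(k,j)e^{-H(k-j)/\omega}\le CM/\sqrt H$ for $H>0$. For large fixed $H$, the kernel $Q$ is therefore a contraction in the supremum norm with weight $e^{-Hk/\omega}$, uniformly in $N$. So the series $W_k=\sum_{i\ge0}(Q^i\mathbf 1)_k$ converges uniformly. By induction and dominated convergence, each term has a limit that depends only on $x$. ∎

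Let $k/\omega\to x>0$. Then $z_k(m)\to\sqrt x(x/2-\tau)$, so (4) and the binomial local limit theorem give
$$\frac{\omega^{3/2}}Nb_k(m)\to\nu_\tau(x):=x^{-3/2}W(x)\,\varphi\big(\sqrt x(x/2-\tau)\big).$$
Put $\partial=(N/\sqrt\omega)\nabla$ and $S=x(x/2-\tau)$. By (5),
$$\partial b_k/b_k\to S,\qquad\partial^2b_k/b_k\to S^2-x.$$
These are the factors obtained by differentiating $\nu_\tau(x)$ once and twice in $\tau$.

We can sum these limits over $k$. The ratio $z_k/\sqrt k=1-(m/N)G(k/N)$ increases in $k$, so $z_k\ge\sqrt{k/\omega}$ once $k/\omega$ is large. Lemma 5 then gives, for every $J$,
$$\frac{\sqrt\omega}N\sum_{x\omega\le k<2x\omega}|\partial^jb_k(m)|\le Cx^{(j-1)/2}(1+x)^{-J}.$$
Also $|\partial b_k|\le C(k/\omega)b_k$ for $k\le\omega$. Define $f(\tau)=\int_0^\infty x\nu_\tau(x)\,dx$. Passing to the limit in (4) and its differences gives
$$\frac{F(m)}{N\sqrt\omega}\to f(\tau),\qquad\frac{\nabla F(m)}\omega\to f'(\tau),\qquad\sigma\nabla^2F(m)\to f''(\tau),\tag{12}$$
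and
$$\int_0^\infty x(x/2-\tau)\nu_\tau(x)\,dx=1.\tag{13}$$
Differentiation under the integral is justified because $\nu_\tau(x)=e^{\tau x^2/2-\tau^2x/2}\nu_0(x)$ and $f$ is finite for every $\tau$.

The function $f$ does not depend on $I$. For $I\equiv1$ it is the limiting susceptibility of the critical Erdős–Rényi graph, studied by Janson and Spencer [10] and Janson and Warnke [11]. In that setting (13) is a known identity [10].

For $I\equiv1$ we have $\mu^{(k)}=\mu$, and the population size $m-k+1$ has parameter $\tau-x$. Pass to the limit in (7), using $\mu_{m-k+1}\le\mu_m$ for domination. This gives
$$f'(\tau)=\iint xy\,\nu_\tau(x)\nu_{\tau-x}(y)\,dx\,dy.\tag{14}$$

### 5.2 Strict convexity of the limit

**Proposition 7.** $f''(\tau)>0$ for every $\tau\in\mathbb R$.

*Proof.* Write $x\nu_\tau(x)=\rho(x)e_\tau(x)$, where
$$e_\tau(x)=\exp\big(((\tau-x)^3-\tau^3)/6\big)$$
and $\rho>0$ does not depend on $\tau$. Since $e_\tau(x)e_{\tau-x}(y)=e_\tau(x+y)$, the integrand in (14) equals $\rho(x)\rho(y)e_\tau(x+y)$. In particular it is symmetric in $x$ and $y$. Let $\langle\cdot\rangle$ denote integration against it, and put
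$$V=x+y,\qquad Z=\sqrt V(V/2-\tau).$$

Differentiating (14), which is justified as before, gives
$$f'=\langle1\rangle,\qquad f''=\langle V(V/2-\tau)\rangle,\qquad f'''=\langle V(Z^2-1)\rangle.\tag{15}$$
Apply (13) at parameter $\tau-x$ and use symmetry:
$$f=\langle x+y/2-\tau\rangle=\langle3V/4-\tau\rangle.\tag{16}$$
Finally, $f(\tau)\ge\int_{-\infty}^\tau f'$, and as a function of $t$, $e_t(V)$ is proportional to $e^{-V(t-V/2)^2/2}$. Hence
$$f\ge\Big\langle\frac{\Phi(-Z)}{\sqrt V\varphi(Z)}\Big\rangle.\tag{17}$$

By (15), $f''>0$ on $(-\infty,0]$. Suppose that $f''$ has a zero, and let $\tau>0$ be the first. Then $f'''(\tau)\le0$. Write $\mathbb E=\langle\cdot\rangle/f'(\tau)$, which is expectation under a probability measure.

From $f''=0$ we get $\mathbb E[V^2]=2\tau\mathbb E[V]$, and so $\mathbb E[V]\le2\tau$. By (15) and (16),
$$\mathbb E[VZ^2]\le2\tau,\qquad f/f'\le\tau/2.\tag{18}$$
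Differentiating (16) gives $\mathbb E[(3V/4-\tau)V(V/2-\tau)]=2$. Subtract $\frac\tau2\mathbb E[V(V/2-\tau)]=0$ to obtain
$$\mathbb E[Z^2]=4/3.$$

On the other hand,
$$z^3\varphi(z)\le\tfrac35\Phi(z)\qquad(z\in\mathbb R).$$
This is trivial for $z\le0$. On $[0,1]$, use $z^3\varphi(z)<0.25$ and $\Phi(z)\ge0.5$. On $[1,\infty)$, use $z^3\varphi(z)\le3^{3/2}\varphi(\sqrt3)<0.47$ and $\Phi(z)>0.84$. Applying it with $z=-Z$ gives
$$Z^2=\frac{VZ^2}{2\tau}-\frac{Z^3}{\tau\sqrt V}\le\frac{VZ^2}{2\tau}+\frac3{5\tau}\,\frac{\Phi(-Z)}{\sqrt V\varphi(Z)}.$$
Take expectations and use (17) and (18). We obtain $4/3\le1+3/10$, a contradiction. ∎

In case 1, (12) with $m=n+1$ now gives $D_n\to f''(\tau)/\sigma>0$.

## 6. The supercritical range

In case 2, put
$$X=\delta N,\qquad\Lambda=\delta^3N\to\infty,\qquad m=N+tX,\qquad k=yX,$$
and now let $\partial=X\nabla$. All estimates are uniform for integers $m$ with $t$ in a compact subset of $(1/2,2)$. We show that $X^{-2}F(m)$ has bounded differences of every order and converges to a function with positive second derivative.

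### 6.1 Localization

By (5),
$$\partial b_k(m)=\Lambda\,\Gamma(y,t)\,b_k(m),\qquad\Gamma(y,t)=\frac y{1-R(\delta y)}\Big(\frac{1-G(\delta y)}\delta-\frac t{1+t\delta}\Big).\tag{19}$$
By (10), every derivative of $\Gamma$ is bounded, uniformly in $N$, for $y$ in compact subsets of $(0,\infty)$. The bracket increases in $y$, with derivative bounded below on bounded sets. Its zero is
$$\xi(t)=u(1+t\delta)/\delta,$$
where $u(c)$ is defined for $c>1$ by $G(u(c))=1/c$. The functions $\xi$ converge to a positive limit, which is $2t/\sigma$ if $\delta_0=0$.

Fix a compact interval $\mathcal Y\subset(0,\infty)$ whose interior contains the limiting values of $\xi$ on $[1/2,2]$. Call $k$ *central* if $k/X\in\mathcal Y$. For noncentral $k$, monotonicity of the bracket gives $|z_k(m)|\ge C^{-1}\delta\sqrt k$. With $\zeta=\delta\sqrt\ell$, Lemma 5 therefore gives, for every $J$,
$$X^{-1}\sum_{\substack{\ell\le k<2\ell\\k\text{ noncentral}}}|\partial^jb_k(m)|\le C\zeta^{j-1}(1+\zeta)^{-J}.\tag{20}$$

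Call a sequence of smooth functions $g(y,t)$ *regular* if each derivative is bounded uniformly in $N$, for $y\in\mathcal Y$ and locally in $t$. Define
$$\mathcal T[g](m)=X^{-1}\sum_{k\text{ central}}g(k/X,t)\,b_k(m).$$
Lemma 5 gives the preliminary bound
$$\partial^j\mathcal T[g]=O(\Lambda^{j/2}).\tag{21}$$

Since $\sum_kb_k(m)=m$, summing (20) over dyadic $\ell$ shows that $\partial^j\mathcal T[1]=O(1)$ for $j\ge2$. The same bound holds for $j=0$ by (21), and then for $j=1$ by interpolation. Since $k/X\le2\zeta^2/\Lambda$ on each block, (20) also gives
$$\partial^j\big(X^{-2}F-\mathcal T[y]\big)=O(1/\Lambda)\qquad(j\ge0).\tag{22}$$

### 6.2 Bounded differences

The zero of $\Gamma$ is uniformly simple, so any regular $g$ can be written as
$$g(y,t)=g(\xi(t),t)+\Gamma(y,t)g_1(y,t)$$
with $g_1$ regular. Put $g_2(y,t)=g_1(y,t+1/X)$ and $g_3=X(g_2-g_1)$. Both are regular, and $g_1\partial b_k=\partial(g_2b_k)-g_3b_k$. By (19),
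$$\mathcal T[g]=g(\xi(t),t)\,\mathcal T[1]+\Lambda^{-1}\big(\partial\mathcal T[g_2]-\mathcal T[g_3]\big).\tag{23}$$

Suppose that $\partial^j\mathcal T[g]=O(1+\Lambda^{(j-p)/2})$ for all $j$ and all regular $g$. This holds for $p=0$ by (21). Applying $\partial^j$ to (23) gives the same statement for $p+1$. By induction, every $\partial^j\mathcal T[g]$ is bounded. Using (22) and (23), we conclude that
$$\partial^j(X^{-2}F)=O(1)\quad(j\ge0),\qquad X^{-2}F(m)=\xi(t)\,\mathcal T[1]+O(1/\Lambda).\tag{24}$$

### 6.3 The limit

Let $\ell_0=\lceil\sqrt\Lambda/\delta^2\rceil=o(X)$. By (20),
$$\mathcal T[1]=(m/X)P(K_m\ge\ell_0)+o(1).$$
Until $\ell_0$ vertices have been discovered, the exploration lies between two binomial branching processes with means $m/N+O(\ell_0/N)=1+t\delta+o(\delta)$. This uses $R'(y)\ge1-\sigma y$. Since $1/(\delta\ell_0)=o(\delta)$, (1) gives $P(K_m\ge\ell_0)\sim\theta(1+t\delta)$.

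Put $v(c)=c\theta(c)$. We have shown that, locally uniformly in $t$,
$$X^{-2}F(m)\to\Psi(t)=\begin{cases}4t^2/\sigma,&\delta_0=0,\\ \delta_0^{-2}\,(uv)(1+t\delta_0),&\delta_0>0.\end{cases}\tag{25}$$
The third differences are bounded by (24), so the second differences converge as well, by Arzelà–Ascoli. Evaluating at $m=n+1$ gives $D_n\to\Psi''(1)$.

It remains to check that $(uv)''>0$. The function $-\log G$ is increasing and concave, so $u$ is convex in $\log c$. That is, $u''\ge-u'/c$. Also $u/c=R(u)$ has positive derivative, so $u'>u/c$. The function $v$ is the function $u$ for $I\equiv1$, and so satisfies the same two inequalities. Hence
$$(uv)''\ge u'(v'-v/c)+v'(u'-u/c)>0.$$
This completes case 2.

## 7. High contact rates

In case 3 we have $n\lambda\to\infty$. The probability $p_{n-1}$ increases with $\lambda$, so comparison with (25) at $\lambda=2/n$ gives $\liminf p_{n-1}>0$. By (8), it suffices to prove
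$$n^2E[\alpha^2;B]\to0.$$

Put $\eta=P(I>0)/8$. On $B$, the set $\mathcal C$ is disjoint from the susceptibility set of 1. Therefore either $K\le\eta n$ or $|\mathcal C|\le(1-\eta)n$. We bound $\alpha$ by $r_K$ in the first case and by $\beta$ in the second.

**The case $K\le\eta n$.** Since $r_{\eta n}\to8\eta$, concavity gives $(n-2)r_k\ge4k$ for all $k\le\eta n$ and large $n$. By (3) and a Chernoff bound,
$$(nr_k)^2P(K=k)\le(nr_k)^2e^{-(n-2)r_k/4}\le Ce^{-k/2}.$$
Each term tends to zero, because $nr_k\ge nr_1\to\infty$ by Fatou's lemma. So the sum over $k\le\eta n$ tends to zero.

**The case $|\mathcal C|\le(1-\eta)n$.** Let $\beta_j=1-e^{-\lambda(I_1+\dots+I_j)}$. For $\mathcal C$ to equal a given set of size $j$, each of its $j-1$ members other than 2 must receive an arc from the set, and no outside vertex may receive one. Hence
$$n^2E[\beta^2;|\mathcal C|=j]\le E\Big[(n\beta_j)^2\binom{n-2}{j-1}\beta_j^{j-1}(1-\beta_j)^{n-1-j}\Big].\tag{26}$$
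For fixed $j$ the integrand is bounded. It tends to zero almost surely, because $n\beta_j$ either equals zero or tends to infinity.

We need a bound that is summable in $j\le(1-\eta)n$. Choose $M$ with $1-e^{-Mx}\ge(1+\eta)x$ on $[0,1-\eta]$.

- If $\lambda(I_1+\dots+I_j)\ge Mj/n$, then $n\beta_j\ge(1+\eta)j$. A Chernoff bound shows that the integrand is at most $Ce^{-cj}$ for some $c>0$.
- Otherwise the integrand is at most $M^2j^2$. This event has probability at most $\big(e^{M/(n\lambda)}E[e^{-I}]\big)^j$, which is at most $e^{-c'j}$ for some $c'>0$ and all large $n$.

By dominated convergence, the sum of (26) over $j\le(1-\eta)n$ tends to zero. This completes case 3 and the proof of Theorem 2. ∎
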